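\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{{\bfseries Theorem}}[section]
\newtheorem{prop}[theo]{{\bfseries Proposition}}
\newtheorem{lem}[theo]{{\bfseries Lemma}}
\newtheorem{cor}[theo]{{\bfseries Corollary}}
\newtheorem{df}[theo]{{\bfseries Definition}}
\newtheorem{ex}[theo]{{\bfseries Example}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cc}{\mathbf c}
\newcommand{\om}{\omega}

\numberwithin{equation}{section}

\begin{document}

\title{\bfseries Towers and Partial Orders of Homogeneous LOTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A CHLOTS is a complete linearly ordered space which is order isomorphic to each of its nonempty open intervals. Over any CHLOTS $F$, Akin and Hrbacek built a tower of CHLOTS of increasing size indexed by $\Omega\times\Omega$. We prove in ZFC that every partial order of cardinality $\cc^+$ is represented by CHLOTS above $F$, in fact between two consecutive floors of their tower. In particular, there are towers of every length below $\cc^{++}$. Both bounds are exact when $2^{\cc}=\cc^+$, and the existence of a tower of length $\cc^{++}$ is independent of ZFC.
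\end{abstract}

\maketitle
\tableofcontents

\section{\textbf{Introduction}}

Consider the sequences of real numbers whose terms after the first lie in $[-1,1]$, ordered lexicographically. They form a connected linearly ordered topological space (a \emph{LOTS}), denoted $\R_\om$. Like $\R$, it is order isomorphic to each of its nonempty open intervals. It contains a copy of the ordered set $\R$, while $\R$ contains no copy of it. One might expect spaces with so much symmetry to line up in a short list. We ask how long such a list can be and, more generally, which patterns of containment occur.

We use the language of Akin and Hrbacek \cite{AH}. A \emph{HLOTS} is a LOTS with at least three points which is isomorphic to each of its nonempty open convex subsets. It is a \emph{CHLOTS} if it is complete and an \emph{IHLOTS} otherwise. We write $X\preceq Y$, and say that $X$ \emph{injects} into $Y$, if there is a strictly increasing map from $X$ to $Y$. If also $Y\not\preceq X$, then $Y$ is \emph{bigger} than $X$. A \emph{tower} is a well-ordered sequence of CHLOTS, each bigger than the earlier ones. The completion of $X$ is $\widehat X$, the first uncountable ordinal is $\Omega$, and $\cc=2^{\aleph_0}$.

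The first towers go back to Arens \cite{Ar} and Babcock \cite{B}. Given a HLOTS $X$, fix a nontrivial closed bounded interval $J$ and let $X_\alpha$ consist of the points of the lexicographic power $X^\alpha$ whose terms after the first lie in $J$. If $F$ is a CHLOTS and $\alpha$ runs through the countable \emph{tail-like} ordinals $\om^\gamma$, then the spaces $F_\alpha$ form a tower of length $\Omega$ \cite[Theorem 1.1]{AH}. Akin and Hrbacek continued it to a Double Tower indexed by $\Omega\times\Omega$, and they showed that every CHLOTS comes from an additive tree \cite[Theorems 1.4 and 1.5]{AH}.

A different method is due to Hart and van Mill \cite{HvM}. In the form given in \cite[Section 9.3]{AH}, it represents the power set of $\cc$, and so every partial order of cardinality $\cc$, by CHLOTS between $\R$ and $\R_\om$. For LOTS which need not be homogeneous, Primavesi and Thompson \cite{PT} found chains of length $\cc^+$ and large antichains under \emph{continuous} embeddings; see also Kuba \cite{Kb}. Among CHLOTS, continuous order embeddability is just isomorphism \cite[Proposition 4.4]{AH}.

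We will use additive trees to carry the Hart--van Mill method from $\R$ to CHLOTS of arbitrarily large size. We then build a single CHLOTS from $\cc$ different subsets at once. This raises the length of the towers over an arbitrary CHLOTS from $\Omega\times\Omega$ to any ordinal below $\cc^{++}$, and the cardinality of the partial orders from $\cc$ to $\cc^+$. Neither bound can be increased in ZFC.
\vspace{.5cm}

Here is an outline of the paper.
\vspace{.5cm}

In Section 2 we introduce the spaces on which the construction is based. A CHLOTS $G$ is \emph{reducible} if it injects into a countable power of some LOTS $L$ but injects neither into $L$ nor into the reverse of $L$. Examples are $F_\alpha$, for any CHLOTS $F$ and any countably infinite tail-like $\alpha$, and all CHLOTS which are \emph{$\R$-bounded}, i.e. which inject into some $\R_\delta$ with $\delta$ countable.

As a first application we remove the requirement in \cite[Theorem 1.1(c)]{AH} that the ordinals be sufficiently large.

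\begin{theo}\label{intro1}
Let $X$ be a HLOTS and let $\alpha>\beta$ be countable tail-like ordinals. Either $\widehat{X_\alpha}$ is bigger than $\widehat{X_\beta}$, or both inject into $\widehat X$. If $X$ is $\R$-bounded and $\beta$ is infinite, then $\widehat{X_\alpha}$ is bigger than $\widehat{X_\beta}$.
\end{theo}

Examples show that both hypotheses in the last sentence are needed.
\vspace{.5cm}

In Section 3 we study sums over the branches of an additive tree, and we construct Bernstein-like subsets of any reducible CHLOTS. Along the way we show that the branch space of an $\Omega$-bounded additive tree on $\Z$ is always a HLOTS. This answers a question in \cite[Section 8.5]{AH}.
\vspace{.5cm}

In Section 4 we attach a CHLOTS to each family of sets. Fix a set $\Gamma$ of cardinality $\cc$. Let $\D$ consist of the nonempty families of at most $\cc$ subsets of $\Gamma$, quasi-ordered by
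\begin{equation}
\A\le\B\quad\Longleftrightarrow\quad\text{each }A\in\A\text{ is contained in some }B\in\B.
\end{equation}

\begin{theo}\label{intro2}\hfill
\begin{enumerate}
\item[(a)] If $G$ is a reducible CHLOTS, then there are CHLOTS $G(\A)$ for $\A\in\D$, with $G\preceq G(\A)\preceq G_\om$, such that $G(\A)\preceq G(\B)$ iff $\A\le\B$.
\item[(b)] To each CHLOTS $X\preceq\R_\om$ one can assign $\A(X)\in\D$ so that $X\preceq Y$ iff $\A(X)\le\A(Y)$.
\end{enumerate}
Thus a partial order is represented by CHLOTS between $\R$ and $\R_\om$ if and only if it embeds in $\D$.
\end{theo}
\vspace{.25cm}

In Section 5 we embed partial orders in $\D$ and obtain our main result.

\begin{theo}\label{intro3}
Let $F$ be a CHLOTS and let $\alpha$ be a countably infinite tail-like ordinal. If $F$ is $\R$-bounded, we also allow $\alpha=1$. Let $P$ be a partial order of cardinality at most $\cc^+$, or a disjoint union of at most $2^{\cc}$ such orders. There are CHLOTS $X_p$ for $p\in P$, each bigger than $F_\alpha$ and smaller than $F_{\alpha\cdot\om}$, with the following properties.
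\begin{enumerate}
\item[(a)] If $p\le q$, then $X_p\preceq X_q$ and there is a continuous order surjection from $X_q$ onto $X_p$.
\item[(b)] If $p\not\le q$, then $X_p\not\preceq X_q$ and every continuous map from $X_q$ to $X_p$ is constant.
\end{enumerate}
In particular, no two of these spaces are homeomorphic.
\end{theo}

We then consider the possible lengths of towers. Call a tower \emph{coherent} if its members form an inverse system of order surjections, as the spaces $F_\alpha$ do.

\begin{theo}\label{intro4}\hfill
\begin{enumerate}
\item[(a)] Any tower of length less than $\cc^+$, such as the Double Tower over any CHLOTS, can be continued to a tower of any greater length below $\cc^{++}$.
\item[(b)] Assume $2^{\cc}=\cc^+$. A partial order is represented by CHLOTS iff its cardinality is at most $\cc^+$. So the lengths of towers are exactly the ordinals below $\cc^{++}$. Moreover, there is a tower of length $\cc^+$ such that every CHLOTS injects into one of its members.
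\item[(c)] The lengths of the coherent towers above any given CHLOTS are exactly the ordinals below $\cc^+$.
\item[(d)] The existence of a tower of length $\cc^{++}$ is independent of ZFC together with $\cc=\aleph_1$ and $2^{\cc}=\aleph_3$.
\end{enumerate}
\end{theo}
\vspace{.5cm}

\section{\textbf{Reducible CHLOTS}}

\subsection{Size Comparisons}

Products and powers are ordered lexicographically, so that $I\times X$ is the sum of copies of $X$ indexed by $I$. The reverse of $X$ is $X^*$. An \emph{order map} is a nondecreasing map, and a \emph{monotone} map is one which is nondecreasing or nonincreasing. From now on an \emph{interval} is a nonempty open interval. A LOTS has \emph{countable type} if neither $\Omega$ nor $\Omega^*$ injects into it. For a CHLOTS $G$ we write $\bullet G\bullet$ for $G$ with a minimum $m$ and a maximum $M$ adjoined. Concatenation of sequences is written $p+q$.

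We collect the basic facts that we need. The numbers refer to \cite{AH}.

\begin{prop}\label{facts}\hfill
\begin{enumerate}
\item[(a)] A LOTS $X$ with at least three points is a HLOTS iff it has countable type and is doubly transitive, i.e. its automorphisms act transitively on increasing pairs. It is doubly transitive if $(-\infty,a)\cong X\cong(a,\infty)$ for all $a\in X$. A HLOTS is order dense and has no extreme points, and its completion is a CHLOTS {\rm(3.3, 3.8)}.
\item[(b)] Every CHLOTS has cardinality $\cc$, and $\R$ injects into it {\rm(7.1, 8.1)}.
\item[(c)] If $X$ is order dense without extreme points, $Y$ is complete and $X\preceq Y$, then $\widehat X\preceq Y$ {\rm(4.7)}.
\item[(d)] For CHLOTS $X,Y$ we have $X\preceq Y$ iff there is an order surjection $Y\to X$, and such a surjection is continuous. If there is a nonconstant continuous map $Y\to X$, then there is a monotone injection $X\to Y$ {\rm(4.5, 4.6)}.
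\item[(e)] Let $\alpha$ be countable and tail-like. If $X$ is a HLOTS, then $\widehat{X_\alpha}\cong\widehat{X^\alpha}$ is a CHLOTS. If $F$ is a CHLOTS, then so is $F_\alpha$, it is bigger than $F$ when $\alpha>1$, and $(F_\alpha)_\om\cong F_{\alpha\cdot\om}$ {\rm(1.1, 4.7, 6.3)}.
\end{enumerate}
\end{prop}

A CHLOTS is locally compact, and so the Baire Category Theorem applies to it.

\begin{lem}\label{const}
Let $I$ be an interval in a CHLOTS $G$ and let $u:I\to L$ be monotone. Either $u$ is injective on some subinterval, or $u$ is locally constant on a dense open subset of $I$. The latter holds if there is no monotone injection from $G$ to $L$.
\end{lem}

\begin{proof}
If $u$ is injective on no subinterval, then each subinterval contains points $x<y$ with $u(x)=u(y)$, and $u$ is constant on $(x,y)$. For the last statement, recall that each interval is isomorphic to $G$.
\end{proof}

\subsection{Reducibility}

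\begin{df}
A CHLOTS $G$ is \emph{reducible} if there are a LOTS $L$ and a countable ordinal $\delta$ such that $G\preceq L^\delta$ but there is no monotone injection from $G$ to $L$.
\end{df}

\begin{prop}\label{redex}\hfill
\begin{enumerate}
\item[(a)] Every $\R$-bounded CHLOTS is reducible.
\item[(b)] Let $X$ be a HLOTS and let $\alpha$ be countable and tail-like. If $\widehat{X_\alpha}\not\preceq\widehat X$, then $\widehat{X_\alpha}$ is reducible. In particular, $F_\alpha$ is reducible when $F$ is a CHLOTS and $\alpha>1$.
\end{enumerate}
\end{prop}

\begin{proof}
(a): Since $\R\preceq 2^\om$, we have $\R_\delta\preceq 2^{\om\cdot\delta}$. Take $L=2$.

(b): Let $L=\widehat X$ and $G=\widehat{X_\alpha}$. By Proposition \ref{facts}(c),(e), we have $L\preceq G\preceq L_\alpha\subset L^\alpha$. Let $j:L\to G$ be an order injection. If $r:G\to L$ were an order reversing injection, then $r\circ j\circ r$ would be an order injection from $G$ to $L$. By hypothesis there is none.
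\end{proof}

\begin{lem}\label{cont}
Let $G$ be a reducible CHLOTS.
\begin{enumerate}
\item[(a)] There are monotone maps $\pi_n:G\to L_n$, for $n<\om$, which separate the points of $G$ and are such that $G$ has no monotone injection into any $L_n$.
\item[(b)] If $I\subset G$ is an interval and $g:I\to G$ is monotone, then the points of continuity of $g$ form a comeager subset of $I$.
\end{enumerate}
\end{lem}

\begin{proof}
(a): With $L$ as in the definition, let $\delta$ be the least ordinal for which there is a monotone injection $u:G\to L^\delta$. Suppose that $\delta=\gamma+1$. Then $x\mapsto u(x)|\gamma$ is not injective and so is constant on an interval. On this copy of $G$ the last coordinate of $u$ is a monotone injection into $L$, which is impossible. Hence $\delta$ is a countable limit ordinal, and we can use the maps $x\mapsto u(x)|\gamma\in L^\gamma$ for $\gamma<\delta$.

(b): By Lemma \ref{const}, for comeager many $x\in I$ each $\pi_n\circ g$ is constant near $x$. The two one-sided limits of $g$ at such a point exist in $G$, and they lie between $g(a)$ and $g(b)$ whenever $a<x<b$ in $I$. So each $\pi_n$ has the same value at these limits as at $g(x)$. Hence both limits equal $g(x)$.
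\end{proof}

\subsection{The Tower over an IHLOTS}

\begin{lem}\label{nodouble}
Let $X$ be a HLOTS and let $\beta$ be countably infinite and tail-like. If $G=\widehat{X^\beta}$ is reducible, then $X^\beta\times2\not\preceq G$.
\end{lem}

\begin{proof}
First, $X^\beta$ meets every comeager subset of $G$. For a sequence $p$ in $X$ of length less than $\beta$, let $[p]$ be the convex set of its extensions in $X^\beta$. Every interval of $G$ contains some $[p]$, and each $[p]$ contains all the points of $X^\beta$ in some interval. Given dense open sets $O_n\subset G$, we can therefore choose successive extensions $p_0,p_1,\dots$, with lengths tending to $\beta$, such that $[p_n]\subset O_n$. Their union lies in every $O_n$.

Now suppose that $f:X^\beta\times2\to G$ is an order injection. Define an order map $g:G\to G$ by
\[
g(z)=\sup\{f(x,0):x\in X^\beta,\ x\le z\}.
\]
For $x\in X^\beta$ and $z>x$ we have $g(x)=f(x,0)<f(x,1)\le g(z)$. So $g$ is discontinuous at every point of $X^\beta$. This contradicts Lemma \ref{cont}(b).
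\end{proof}

\begin{proof}[Proof of Theorem \ref{intro1}]
Let $G=\widehat{X^\beta}$, so that $G\preceq\widehat{X^\alpha}$. Assume that $\widehat{X^\alpha}\preceq G$ as well. Then $X^\beta\times2\preceq G$. By Lemma \ref{nodouble}, either $\beta=1$ or $G$ is not reducible. In both cases $G\preceq\widehat X$, by Proposition \ref{redex}(b). If $X$ is $\R$-bounded, then so is $G$ \cite[Proposition 8.5]{AH}. Then $G$ is reducible and so $\beta=1$.
\end{proof}

\begin{ex}\label{exflat}
Towers over an IHLOTS which fail to increase.
\end{ex}

Since $\Q^\om$ is separable, $\widehat{\Q_\om}\cong\R\cong\widehat\Q$. So $\beta=1$ must be excluded from the last sentence of Theorem \ref{intro1}.

Next let $X$ be the branch space of the order tree on $\R$, which is an IHLOTS \cite[Section 6.3]{AH}. Its points are the real sequences of countable limit length which are unbounded above and in which each term exceeds the supremum of the earlier ones. Given a countable ordinal $\alpha>0$, choose disjoint real intervals $J_i$ for $i<\alpha$, increasing with $i$, whose union is unbounded above. Choose isomorphisms $g_i:\R\to J_i$. Map $(x^i)_{i<\alpha}\in X^\alpha$ to the concatenation of the sequences $g_i\circ x^i$. This is a point of $X$. No point of $X$ is a proper initial segment of another, and so the map is an order injection. Thus $X^\alpha\preceq X$, and all the spaces $\widehat{X_\alpha}$ have the same size. So $\R$-boundedness cannot be omitted either.
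\vspace{.5cm}

\section{\textbf{Additive Trees}}

\subsection{End Equivalence}

An \emph{$\Omega$-bounded additive tree on $\Z$} is a set $T$ of sequences of integers, of countable ordinal lengths, which contains all finite sequences, has no uncountable chain under extension, and satisfies
\begin{equation}
p+q\in T\quad\Longleftrightarrow\quad p\in T\text{ and }q\in T.
\end{equation}
A \emph{branch} is a sequence $x\notin T$ all of whose proper initial segments lie in $T$. Its length $h(x)$ is a countable limit ordinal. The set $X(T)$ of branches is order dense in the lexicographic order. For $p\in T$, the branches which extend $p$ are exactly the sequences $p+z$ with $z\in X(T)$ \cite[Lemma 6.9]{AH}.

By \cite[Theorem 1.5]{AH}, the CHLOTS are, up to isomorphism, exactly the completions of these branch spaces. Throughout this section we fix $T$ and let $G=\widehat{X(T)}$.

Two branches are \emph{end equivalent}, written $x\sim y$, if $x=p+z$ and $y=q+z$ for some $p,q\in T$ and some branch $z$. This is an equivalence relation because, of any two tails of a branch, one is a tail of the other. A union of equivalence classes is called \emph{saturated}.

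For $p\in T$, let $I_p$ be the convex hull in $G$ of the set of branches which extend $p$. That set is convex in $X(T)$ and has no extreme points, and so $I_p$ is an interval.

\begin{lem}\label{cyl}\hfill
\begin{enumerate}
\item[(a)] If $p$ and $q$ are incomparable, then $I_p\cap I_q=\emptyset$. If $q$ properly extends $p$, then $\overline{I_q}$ is a compact subset of $I_p$.
\item[(b)] Every interval of $G$ contains some $I_p$. Hence every nonempty saturated set is dense in $G$.
\item[(c)] An end equivalence class meets each separable subspace of $G$ in a countable set.
\end{enumerate}
\end{lem}

\begin{proof}
(a): Disjoint convex subsets of $X(T)$ have disjoint convex hulls. If $q$ extends $p+n$ with $n\in\Z$, then $I_q$ lies between the subintervals $I_{p+(n-1)}$ and $I_{p+(n+1)}$ of $I_p$.

(b): Take branches $x<y$ in the interval, and suppose that they first differ at $i$. Extend $x|(i+1)$ by one integer greater than $x_{i+1}$ to get $p$. Then $I_p\subset(x,y)$. For any branch $z$, the equivalent branch $p+z$ lies in $I_p$.

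(c): By (a), the sequences $p$ for which $I_p$ contains a given point form a chain, and so there are only countably many. Hence only countably many of the open sets $I_p$ meet a given separable set $C$. A point of $C$ which is equivalent to $x$ has the form $p+z$, where $I_p$ meets $C$ and $z$ is one of the countably many tails of $x$.
\end{proof}

\subsection{Invariant Sums}

An \emph{invariant sum} is an ordered sum $V=\sum_{x\in X(T)}L_x$ of linear orders, which may be empty, such that $L_x\cong L_y$ whenever $x\sim y$. For sequences of length $\om$, sums of this kind were studied by Ervin \cite{Er}.

We will use Lindenbaum's theorem: if $U$ is isomorphic to an initial segment of $V$, and $V$ is isomorphic to a final segment of $U$, then $U\cong V$. See \cite[Chapter 1]{R}.

\begin{prop}\label{sum}
Let $V=\sum_xL_x$ be an invariant sum.
\begin{enumerate}
\item[(a)] $V\cong\Z\times V\cong\gamma\times V\cong\gamma^*\times V$ for every countable ordinal $\gamma>0$.
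\item[(b)] $\sum_{y<x}L_y\cong V\cong\sum_{y>x}L_y$ for every branch $x$.
\end{enumerate}
\end{prop}

\begin{proof}
For each $p\in T$, the map $z\mapsto p+z$ shows that the sum over the branches which extend $p$ is isomorphic to $V$.

(a): Sorting the branches by their first term gives $V\cong\Z\times V$. So $\om\times V$ is isomorphic to a final segment of $V$, while $V$ is an initial segment of $\om\times V$. By Lindenbaum's theorem $V\cong\om\times V$. It follows that $V+V\cong V+\om\times V\cong V$.

Now $\gamma\times V\cong V$ follows by induction on $\gamma$. At a successor use $V+V\cong V$. A countable limit ordinal is a sum of $\om$ many smaller positive ordinals, and there we use $\om\times V\cong V$. The argument for $\gamma^*$ is symmetric.

(b): For $i<h(x)$, the branches below $x$ which first differ from $x$ at $i$ are those which extend $(x|i)+n$ for some $n<x_i$. They contribute a block isomorphic to $\om^*\times V\cong V$. These blocks increase with $i$, and so $\sum_{y<x}L_y\cong h(x)\times V\cong V$. The other side is symmetric.
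\end{proof}

The case of trees of height $\om$ in the following is in \cite[Section 8.4]{AH}.

\begin{cor}
Every nonempty saturated subset of $X(T)$ is a HLOTS. In particular, $X(T)$ is a HLOTS.
\end{cor}

\begin{proof}
Such a set is an invariant sum in which each $L_x$ has at most one point. It is a dense subset of $G$, and so it is infinite and has countable type. Apply Proposition \ref{sum}(b) and Proposition \ref{facts}(a).
\end{proof}

\subsection{Bernstein Sets in a Reducible CHLOTS}

By a \emph{Cantor set} we mean a subspace of $G$ homeomorphic to the usual Cantor set.

\begin{lem}\label{cantor}
If $G$ is reducible and $R$ is a comeager subset of an interval $I$, then $R\cap X(T)$ contains a Cantor set.
\end{lem}

\begin{proof}
Let $R\supset\bigcap_nO_n$ with each $O_n$ open and dense in $I$, and let $\pi_n$ be the maps of Lemma \ref{cont}(a). For finite zero/one sequences $s$, of length $|s|$, we choose $p_s\in T$ so that:
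\begin{itemize}
\item $I_{p_s}\subset O_{|s|}$ and $\pi_{|s|}$ is constant on $I_{p_s}$;
\item $p_{s+k}$ extends $p_s+k$ for $k=0,1$.
\end{itemize}
This is possible because, by Lemmas \ref{const} and \ref{cyl}(b), every subinterval of $I$ contains some $I_q\subset O_n$ on which $\pi_n$ is constant. By Lemma \ref{cyl}(a), the inclusion $I_q\subset I_p$ implies that $q$ extends $p$.

For $z\in2^\om$, the set
\[
\bigcap_nI_{p_{z|n}}=\bigcap_n\overline{I_{p_{z|n}}}
\]
is nonempty by compactness, and it is contained in $R$. It is a single point because the maps $\pi_n$ separate points. Let $x_z$ be the union of the sequences $p_{z|n}$. It is not in $T$, for otherwise the intersection would contain the interval $I_{x_z}$. So $x_z$ is a branch, and it is the point of the intersection.

The map $z\mapsto x_z$ is injective. It is continuous for the product topology because, by compactness, every neighborhood of $x_z$ contains some $\overline{I_{p_{z|n}}}$. Its image is the required Cantor set.
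\end{proof}

We can now diagonalize in the manner of Hart and van Mill. There may be $2^{\cc}$ monotone maps on $G$, but they have only $\cc$ continuous restrictions to Cantor sets.

\begin{theo}\label{color}
Let $G$ be reducible and let $\Theta$ be a set of cardinality $\cc$. There are pairwise disjoint saturated sets $D_\gamma\subset X(T)$, for $\gamma\in\Theta$, with the following property. Let $g:I\to G$ be a monotone injection on an interval $I$, let $R$ be comeager in $I$, and let $\gamma\in\Theta$. Then there is a point $x\in R\cap D_\gamma$ at which $g$ is continuous and such that
\begin{equation}\label{avoid}
g(x)\notin D_{\gamma'}\quad\text{for all }\gamma'\ne\gamma.
\end{equation}
In particular, each $D_\gamma$ meets every comeager subset of $G$.
\end{theo}

\begin{proof}
Consider the triples $(C,g,\gamma)$ in which $C\subset X(T)$ is a Cantor set, $g:C\to G$ is a continuous injection and $\gamma\in\Theta$. A continuous map from a separable space to $G$ is determined by countably many values, and $G$ has cardinality $\cc$. So there are $\cc$ such triples. List them in order type $\cc$.

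We treat the triples in turn, using at most two end equivalence classes for each. When we reach $(C,g,\gamma)$, fewer than $\cc$ classes have been used. By Lemma \ref{cyl}(c), they contain fewer than $\cc$ points of $C\cup g(C)$. So there is $x\in C$ such that neither $x$ nor $g(x)$ lies in a used class. Put the class of $x$ into $D_\gamma$. If $g(x)$ is a branch which is not equivalent to $x$, mark its class as used also, and put it into none of the sets. Then \eqref{avoid} holds at the end of the construction.

Now let $I,g,R,\gamma$ be as in the statement. By Lemmas \ref{cont}(b) and \ref{cantor}, there is a Cantor set $C\subset R\cap X(T)$ consisting of points of continuity of $g$. The point chosen for $(C,g|C,\gamma)$ is as required. For the last sentence let $g$ be the identity.
\end{proof}
\vspace{.25cm}

\section{\textbf{The CHLOTS of a Family of Sets}}

\subsection{The Construction}

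Let $G=\widehat{X(T)}$ be reducible. Let $\Delta$ be a set of cardinality $\cc$ disjoint from $\Gamma$, and apply Theorem \ref{color} with $\Theta=\Gamma\cup\Delta$. For $A\subset\Gamma$ put
\begin{equation}
D(A)=\bigcup_{\gamma\in A\cup\Delta}D_\gamma,\qquad E=D(\emptyset).
\end{equation}
These sets are saturated and dense in $G$.

Given $\A\in\D$, list it as $\{A_i:i\in\Delta\}$, with repetitions allowed. For $i\in\Delta$ and $e\in D_i$ write $A(e)=A_i$. Define
\begin{equation}
\Lambda_\A=\{(e,d):e\in E,\ d\in D(A(e))\},\qquad W_\A=(\Lambda_\A)^\om\subset G^\om.
\end{equation}
A point of $W_\A$ is thus a sequence $(e_0,d_0,e_1,d_1,\dots)$ in which each $e_n$ selects the set from which $d_n$ is drawn. Although many different sets are used, the result is homogeneous.

\begin{prop}\label{Whom}
$W=W_\A$ is a HLOTS.
\end{prop}

\begin{proof}
For $e\in E$ let $W_e=D(A(e))\times W$. Both
\[
W\cong\sum_{e\in E}W_e\qquad\text{and}\qquad W_e=\sum_{d\in D(A(e))}W
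\]
are invariant sums, with empty terms at the remaining branches. By Proposition \ref{sum}(b), $W\cong W+W_e+W$. By Proposition \ref{sum}(a), and by regrouping,
\[
W\cong\Z\times(W+W_e+W)\cong\Z\times(W_e+W+W)\cong\Z\times(W_e+W).
\]
The same argument applied to the second sum gives $W_e\cong\Z\times(W+W_e)$. Regrouping once more, we see that $W_e\cong W$ for every $e\in E$.

Let $w=(e_0,d_0,e_1,d_1,\dots)\in W$. By Proposition \ref{sum}(b), the points below $w$ which first differ from it at the term $e_n$ form a copy of $W$. Those which first differ at the term $d_n$ form a copy of $W_{e_n}\cong W$. Hence $(-\infty,w)\cong\om\times W\cong W$. Similarly, $(w,\infty)\cong\om^*\times W\cong W$. Finally, $W$ has countable type because it is contained in the CHLOTS $\widehat{G^\om}$. Apply Proposition \ref{facts}(a).
\end{proof}

We need a concrete model of the completion. Let $K=\bullet G\bullet$ and identify $G_\om$ with $G\times K\times K\times\cdots$. Call a finite sequence $s$ \emph{admissible} for $\A$ if it is an initial segment of a point of $W_\A$. For admissible $s$, the set of $x$ such that $s+x$ is admissible has the form
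\begin{equation}\label{next}
N_\A(s)=D(A)\quad\text{with }A\in\A\cup\{\emptyset\}.
\end{equation}

Define $\rho_\A:G_\om\to G_\om$ as follows. The points of $W_\A$ are fixed. For any other $y$ there is a least $n$ with $y_n\notin N_\A(y|n)$, and $\rho_\A(y)$ is obtained by replacing all the terms after $y_n$ by $m$. Let
\begin{equation}
G(\A)=\rho_\A(G_\om).
\end{equation}
It is immediate from the definition that
\begin{equation}\label{stem}
y,z\in G(\A),\ y\ne z,\ y|n=z|n\quad\Longrightarrow\quad y|n\text{ is admissible.}
\end{equation}

\begin{lem}\label{model}
$G(\A)$ is the completion of $W_\A$, and so it is a CHLOTS.
\end{lem}

\begin{proof}
Let $y<z$ in $G_\om$ first differ at $n$. If $y|n$ is admissible, then $\rho_\A(y)<\rho_\A(z)$. Otherwise $\rho_\A(y)=\rho_\A(z)$. So $\rho_\A$ is an order map, and it fixes the points of $G(\A)$. It therefore carries the supremum in $G_\om$ of a bounded subset of $G(\A)$ to a supremum in $G(\A)$. Thus $G(\A)$ is complete. It has no extreme points since $\rho_\A$ never alters the first term.

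If $y<z$ in $G(\A)$ first differ at $n$, then $y|n$ is admissible by \eqref{stem}, and the dense set $N_\A(y|n)$ meets $(y_n,z_n)$. So there is a point of $W_\A$ strictly between $y$ and $z$.
\end{proof}

\subsection{Comparing the Spaces}

The next result includes Theorem \ref{intro2}(a).

\begin{theo}\label{compare}
Let $G$ be a reducible CHLOTS and let $\A,\B\in\D$.
\begin{enumerate}
\item[(a)] $G\preceq G(\A)\preceq G_\om$.
\item[(b)] If $\A\le\B$, then $G(\A)\preceq G(\B)$.
\item[(c)] If there is a monotone injection from $G(\A)$ to $G(\B)$, then $\A\le\B$.
\end{enumerate}
\end{theo}

\begin{proof}
(a): We have $(x,m,m,\dots)\in G(\A)\subset G_\om$ for all $x\in G$.

(b): For each $e\in E$ choose $e'\in E$ with $A(e)\subset B(e')$. The map $(e,d)\mapsto(e,e,e',d)$ is an order injection from $\Lambda_\A$ to $\Lambda_\B\times\Lambda_\B$. Applying it to each term gives $W_\A\preceq W_\B$. Now use Proposition \ref{facts}(c).

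(c): Let $\phi:G(\A)\to G(\B)$ be a monotone injection and let $A\in\A$. Choose $e\in E$ with $A(e)=A$. For $x\in G$ put
\[
x^-=\rho_\A(e,x,m,m,\dots),\qquad x^+=\rho_\A(e,x,M,M,\dots).
\]
Then $x^-\le x^+<y^-$ whenever $x<y$, and $x^-<x^+$ for $x\in D(A)$. Let $f(x)=\phi(x^-)$ and $f'(x)=\phi(x^+)$. The map $f$ is a monotone injection, and
\begin{gather}
f'(x)\text{ lies between }f(x)\text{ and }f(y)\text{ whenever }x<y,\label{between}\\
f'(x)\ne f(x)\text{ for }x\in D(A).\label{split}
\end{gather}
Let $u_n(x)=f(x)|n$, a monotone map. By \eqref{between}, if $u_n$ is constant near $x$, then $f'(x)|n=f(x)|n$.

Suppose that no $u_n$ is injective on any interval. By Lemma \ref{const}, we then have $f'(x)=f(x)$ for comeager many $x$. Since $D(A)$ meets every comeager set, this contradicts \eqref{split}.

So there is a least $n$ such that $u_{n+1}$ is injective on some interval $I$. The map $u_n$ is not injective on $I$, and by shrinking $I$ we may assume that it has a constant value $s$ there. By \eqref{stem}, $s$ is admissible for $\B$. By \eqref{next}, $N_\B(s)=D(B)$ for some $B\in\B\cup\{\emptyset\}$. It suffices to show that $A\subset B$.

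The map $g(x)=f(x)_n$ is a monotone injection from $I$ to $K$. Since $I$ has no extreme points, $g$ takes its values in $G$. Let $\gamma\in A$. By Theorem \ref{color}, there is a point $x\in I\cap D_\gamma$ at which $g$ is continuous and which satisfies \eqref{avoid}. By \eqref{between}, we have $f'(x)|n=s$, and $f'(x)_n$ lies between $g(x)$ and $g(y)$ for all $y>x$ in $I$. Continuity gives $f'(x)_n=g(x)$.

Thus $f(x)$ and $f'(x)$ both extend $s+g(x)$, and they are distinct by \eqref{split}. By \eqref{stem}, $s+g(x)$ is admissible for $\B$, that is, $g(x)\in D(B)$. From \eqref{avoid} we get $\gamma\in B\cup\Delta$, and so $\gamma\in B$.
\end{proof}

\subsection{CHLOTS between $\R$ and $\R_\om$}

For $G=\R$ there is a converse: a CHLOTS which injects into $\R_\om$ is determined, up to size, by a family of sets. Here we take $\Gamma=\R$.

\begin{proof}[Proof of Theorem \ref{intro2}(b)]
For a CHLOTS $X$ let
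\[
\mathcal I(X)=\{B\subset\R:B\times2\preceq X\}.
\]
For an order map $v:\Q\to\bullet X\bullet$, consider its set of jumps
\[
J(v)=\{t\in\R:\sup_{q<t}v(q)<\inf_{q>t}v(q)\}.
\]
There are $\cc$ such maps, and so the sets $J(v)$ form a family $\A(X)\in\D$. Choosing two points inside each jump shows that $J(v)\in\mathcal I(X)$. Conversely, let $f:B\times2\to X$ be an order injection and put $v(q)=\sup\{f(t,1):t\in B,\ t<q\}$. For $t\in B$ and rationals $q<t<q'$ we have $v(q)\le f(t,0)<f(t,1)\le v(q')$. So $B\subset J(v)$. It follows that
\[
\A(X)\le\A(Y)\quad\Longleftrightarrow\quad\mathcal I(X)\subset\mathcal I(Y).
\]
This inclusion clearly holds when $X\preceq Y$.

Now assume the inclusion, and regard the ordered set $X$ as a subset of $\R^\om$. If $X\preceq\R$, then $X\preceq Y$ by Proposition \ref{facts}(b). Otherwise there is no monotone injection from $X$ to $\R$. By the proof of Lemma \ref{cont}(a), there is none from $X$ to any $\R^n$ with $n$ finite. Let $S$ be the set of finite real sequences which have at least two extensions in $X$. By Lemma \ref{const}, the set
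\[
X_0=\{x\in X:x|n\in S\text{ for all }n\}
\]
is comeager, and so dense, in $X$.

We assign a bounded interval $Y_s\subset Y$ to each $s\in S$, beginning with any $Y_\emptyset$. Suppose that $Y_s$ has been chosen. The set $B_s=\{t:s+t\in S\}$ belongs to $\mathcal I(X)\subset\mathcal I(Y)$, and $Y_s\cong Y$. So there is an order injection $f_s:B_s\times2\to Y_s$. Let $Y_{s+t}=(f_s(t,0),f_s(t,1))$.

For $x\in X_0$, the set $\bigcap_nY_{x|n}$ is nonempty by compactness. Choosing a point in it for each $x$ gives an order injection from $X_0$ to $Y$. By Proposition \ref{facts}(c), $X\preceq Y$.
\end{proof}
\vspace{.25cm}

\section{\textbf{Partial Orders and Towers}}

\subsection{Embedding Partial Orders}

\begin{df}
A partial order $P$ is \emph{sparse} if its cardinality is at most $2^{\cc}$ and it has a well-ordering $\lhd$ such that each $p\in P$ is comparable in $P$ with at most $\cc$ elements $q\lhd p$.
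\end{df}

Every partial order of cardinality at most $\cc^+$ is sparse, and so is a disjoint union of at most $2^{\cc}$ such orders. A sparse order remains sparse when a new least and a new greatest element are adjoined, since these can be put first in the well-ordering.

In the next proof we handle separately the earlier elements above a given one and the earlier elements below it. This idea is familiar from the construction of countable universal partial orders; see Hedrl\'{\i}n \cite{He} and Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{HN}. Here an element may have $\cc$ predecessors, and we approximate them by finite sets.

\begin{prop}\label{poset}
If $P$ is sparse, then there are $\A_p\in\D$ for $p\in P$ such that $\A_p\le\A_{p'}$ iff $p\le p'$.
\end{prop}

\begin{proof}
By Hausdorff's theorem on independent families \cite[Lemma 7.7]{J}, there are sets $S_q\subset\cc$, for $q\in P$, none of which contains the intersection of finitely many of the others. Let $\Sigma$ be the set of finite subsets of $\cc$. We take $\Gamma=\Sigma\times\cc$.

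For each $q\in P$ fix an injection $\iota_q$ from $\{r:r>q,\ r\lhd q\}$ to $\cc$. By recursion along $\lhd$ define, for $s\in\Sigma$,
\begin{equation}\label{Udef}
U_q(s)=\{q\}\cup\bigcup\{U_r(s):r>q,\ r\lhd q,\ \iota_q(r)\in s\}.
\end{equation}
By induction, $U_q(s)$ is a finite set of elements which are all $\ge q$. For $t\in\Sigma$ let
\[
A_{q,t}=\Big\{(s,\xi)\in\Gamma:\ t\not\subset s\ \text{ or }\ \xi\in\bigcap_{r\in U_q(s)}S_r\Big\},
\]
and put
\[
\A_p=\{A_{q,t}:q\le p,\ q\unlhd p,\ t\in\Sigma\}.
\]
This family is nonempty and has at most $\cc$ members.

Assume that $p\le p'$, and let $q\le p$ and $t\in\Sigma$. If $q\unlhd p'$, then $A_{q,t}\in\A_{p'}$. Otherwise $p'\lhd q$ and $p'>q$, and we let $t'=t\cup\{\iota_q(p')\}$. For $s\supset t'$ we have $U_{p'}(s)\subset U_q(s)$ by \eqref{Udef}. Therefore $A_{q,t}\subset A_{p',t'}\in\A_{p'}$. This proves that $\A_p\le\A_{p'}$.

Conversely, assume that $\A_p\le\A_{p'}$. Then $A_{p,\emptyset}\subset A_{q,t}$ for some $q\le p'$ and $t\in\Sigma$. Taking $s=t$, we obtain $\bigcap_{r\in U_p(t)}S_r\subset S_q$. By the choice of the sets $S_r$, we have $q\in U_p(t)$. Hence $p\le q\le p'$.
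\end{proof}

\begin{theo}\label{main}
Let $G$ be a reducible CHLOTS and let $P$ be a sparse partial order. There are CHLOTS $X_p$ for $p\in P$, each bigger than $G$ and smaller than $G_\om$, which satisfy (a) and (b) of Theorem \ref{intro3}.
\end{theo}

\begin{proof}
Adjoin a new least and a new greatest element to $P$, apply Proposition \ref{poset}, and let $X_p=G(\A_p)$. By Theorem \ref{compare}, $X_p\preceq X_q$ when $p\le q$, and there is no monotone injection from $X_p$ to $X_q$ when $p\not\le q$. The statements about maps from $X_q$ to $X_p$ follow from Proposition \ref{facts}(d). All the spaces lie between $G$ and $G_\om$. Comparison with the two new elements shows that, for $p$ in the original order, $X_p$ lies strictly between them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro3}]
By Proposition \ref{redex}, $G=F_\alpha$ is reducible. By Proposition \ref{facts}(e), $G_\om\cong F_{\alpha\cdot\om}$. Apply Theorem \ref{main}.
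\end{proof}

\noindent{\bfseries Remark.} We do not know whether $\alpha=1$ can be allowed in Theorem \ref{intro3} for every $F$. Theorem \ref{main} covers all reducible $F$. However, if $X$ is the order tree space of Example \ref{exflat}, then Lemma \ref{nodouble} shows that $\widehat{X_\om}$ is not reducible.

\subsection{The Lengths of Towers}

To continue a given tower we need an upper bound for it. This follows quickly from a lemma of Esterle. For a linear order $S$, the \emph{Hahn product} $H(S)$ is the group of functions $S\to\R$ with well-ordered support, ordered by the first difference. Esterle's lemma says that $H(S)$ has countable type when $S$ does; see \cite[Lemme 2.2]{Es} or \cite[Lemma 5.16]{AD}.

\begin{prop}\label{bound}
Every LOTS of countable type injects into a CHLOTS. For any collection of at most $\cc$ CHLOTS, there is a CHLOTS bigger than all of them.
\end{prop}

\begin{proof}
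Any linear order $S$ injects into $H(S)$: send $s$ to the negative of the characteristic function of $\{s\}$. If $L$ has countable type, then so does $H(H(L))$. Since $H(L)$ is an ordered abelian group, $H(H(L))$ is an ordered field, namely the field of Hahn series with exponents in $H(L)$. The increasing affine maps show that it is doubly transitive. So it is a HLOTS, and $L$ injects into its completion.

Given at most $\cc$ CHLOTS, index them by a set of reals and form their ordered sum. It has countable type \cite[Proposition 2.13]{AH}, and so it injects into some CHLOTS $F$. Then $F_\om$ is bigger than all the given spaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro4}(a)--(c)]
(a): Proposition \ref{bound} gives a CHLOTS $F$ above the given tower. An ordinal below $\cc^{++}$ has cardinality at most $\cc^+$. So Theorem \ref{intro3} gives a tower of any such length above $F$.

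(b): By Proposition \ref{facts}(b), there are at most $2^{\cc}=\cc^+$ CHLOTS up to isomorphism. Together with Theorem \ref{intro3}, this proves the first two assertions. For the last, list the isomorphism types as $\{Y_\xi:\xi<\cc^+\}$. Use Proposition \ref{bound} to choose $X_\xi$ bigger than $Y_\xi$ and than all $X_\eta$ with $\eta<\xi$.

(c): Let $F$ be a CHLOTS, let $G=F_\om$, and let $\theta<\cc^+$. Choose a strictly increasing sequence of sets $A_\xi\subset\Gamma$ for $\xi<\theta$. By Theorem \ref{compare}, the spaces $X_\xi=G(\{A_\xi\})$ form a tower above $F$. Write $\rho_\xi$ for the retraction of $G_\om$ onto $X_\xi$. If $\xi<\eta$, then a sequence admissible for $\{A_\xi\}$ is admissible for $\{A_\eta\}$, and so $\rho_\xi\circ\rho_\eta=\rho_\xi$. Hence the restrictions $\rho_\xi|X_\eta:X_\eta\to X_\xi$ form an inverse system of order surjections.

Now suppose that $\{X_\xi:\xi<\cc^+\}$ is a coherent tower. Its inverse limit $L$ is a LOTS, and the projections $L\to X_\xi$ are order surjections \cite[Proposition 2.9]{AH}. In particular, every $X_\xi$ injects into $L$. Two distinct points of $L$ have distinct projections from some index on. Since $\cc^+$ is regular, each subset of $L$ of cardinality at most $\cc$ injects into some $X_\xi$.

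It follows that $L$ contains no copy of $\Omega$ or $\Omega^*$. By Propositions \ref{bound} and \ref{facts}(b), $L$ itself has cardinality at most $\cc$. So for some $\xi$ we have $X_{\xi+1}\preceq L\preceq X_\xi$, which is a contradiction.
\end{proof}

\subsection{Towers of Length $\cc^{++}$}

It remains to see what happens when there are enough CHLOTS for a longer tower. We describe two models of $\cc=\aleph_1$ and $2^{\cc}=\aleph_3$, each obtained by forcing over a model of GCH. The second argument is Kunen's isomorphism of names method \cite{Ku}. For the standard forcing facts see \cite{J}.

\begin{proof}[Proof of Theorem \ref{intro4}(d)]\hfill

\textbf{A model with a tower of length $\om_3$.} By Cummings and Shelah \cite[Theorem 2]{CS}, there is a countably closed, cardinal preserving extension in which $2^{\aleph_1}=\aleph_3$ and any $\aleph_2$ functions $\Omega\to\Omega$ are eventually dominated by a single function. In this model $\cc=\aleph_1$. By recursion we get functions $f_\xi:\Omega\to\Omega$, for $\xi<\om_3$, such that $\xi<\eta$ implies $f_\xi(i)<f_\eta(i)$ for all but countably many $i$.

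Take $\Gamma=\Omega\times\Omega$, and let $\A_\xi$ consist of the sets
\[
\{(i,j):i<k\ \text{ or }\ j<f_\xi(i)\},\qquad k<\Omega.
\]
Then $\A_\xi\le\A_\eta$ iff $f_\xi(i)\le f_\eta(i)$ for all but countably many $i$, that is, iff $\xi\le\eta$. For any reducible $G$, the spaces $G(\A_\xi)$ form a tower of length $\om_3$.
\vspace{.25cm}

\textbf{A model with no tower of length $\om_3$.} Force with the countable partial functions from $\om_3$ to $2$. This forcing is countably closed and has the $\aleph_2$-chain condition. In the extension, $\cc=\aleph_1$ and $2^{\aleph_1}=\aleph_3$.

Suppose that there is a tower of length $\om_3$. Since its members have cardinality $\aleph_1$, there are names $\dot R_\xi$, for $\xi<\om_3$, and a condition $p$ which forces that each $\dot R_\xi$ is a linear order on $\Omega$ and that
\begin{equation}\label{forced}
\dot R_\xi\preceq\dot R_\eta\quad\Longleftrightarrow\quad\xi\le\eta.
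\end{equation}
We may take $\dot R_\xi$ to be a nice name for a subset of $\Omega\times\Omega$. By the chain condition, it involves only conditions whose domains lie in a set $S_\xi$ of cardinality $\aleph_1$. We include the domain of $p$ in every $S_\xi$.

In the ground model $\aleph_2^{\aleph_1}=\aleph_2$. So $\aleph_3$ of the sets $S_\xi$ form a $\Delta$-system, with root $S$ say. There are only $\aleph_1$ conditions on a set of cardinality $\aleph_1$. Hence, up to bijections which fix $S$ pointwise, there are at most $2^{\aleph_1}=\aleph_2$ pairs $(S_\xi,\dot R_\xi)$. So for some $\xi<\eta$ in the system, a bijection $S_\xi\to S_\eta$ which fixes $S$ pointwise carries $\dot R_\xi$ to $\dot R_\eta$.

This bijection extends to an involution of $\om_3$. The induced automorphism of the forcing fixes $p$ and interchanges the two names. Since $p$ forces $\dot R_\xi\preceq\dot R_\eta$, it also forces $\dot R_\eta\preceq\dot R_\xi$. This contradicts \eqref{forced}.
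\end{proof}

\end{document}
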